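\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{open}[theorem]{Open Question}

\newcommand{\D}{\mathcal{D}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\PS}{\mathsf{PSPACE}}
\newcommand{\ctr}[1]{\underline{#1}}
\newcommand{\sig}{\operatorname{sig}}
\tikzset{vx/.style={circle,draw,thick,fill=white,inner sep=2pt},
  cx/.style={circle,draw,thick,fill=black,inner sep=2pt},
  gt/.style={rectangle,draw,thick,fill=white,inner sep=2.5pt}}

\title{The Maker-Breaker domination game is PSPACE-complete\\ on subcubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
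\maketitle

\begin{abstract}
In the Maker-Breaker domination game, Dominator and Staller take turns claiming vertices of a graph, and Dominator tries to obtain a dominating set. Bagan, Duch\^ene, Gledel, Lehtil\"a and Parreau showed that she wins on every regular graph of positive degree, and proposed subcubic graphs as the next class to understand. We prove that deciding the winner is PSPACE-complete for connected bipartite graphs in which every vertex has degree $2$ or $3$. Since graphs of maximum degree $2$ are easy, this determines the complexity of the game for every bound on the maximum degree. The same reduction shows that general Maker-Breaker games are PSPACE-complete on linear hypergraphs of rank $4$ and maximum degree $3$. It also gives the exact threshold for the total domination game, which is PSPACE-complete for maximum degree $4$ and polynomial for maximum degree $3$.
\end{abstract}

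\section{Introduction}

The Maker-Breaker domination game was introduced by Duch\^ene, Gledel, Parreau and Renault~\cite{DGPR}. Two players, Dominator (she) and Staller (he), alternately claim free vertices of a graph $G$. Staller wins if he claims the whole closed neighborhood of some vertex. Otherwise the vertices of Dominator end up forming a dominating set, and she wins. The outcome $o(G)$ is $\D$ if Dominator wins whoever starts, $\St$ if Staller wins whoever starts, and $\mathcal N$ in the remaining case, where the first player wins. Computing it is $\PS$-complete for bipartite graphs and for split graphs, and polynomial for trees and cographs~\cite{DGPR}.

Bagan, Duch\^ene, Gledel, Lehtil\"a and Parreau~\cite{BDGLP} studied when a win of Dominator can be certified by cutting the graph into simple pieces on which she wins separately. Such certificates characterize the outcome $\D$ for outerplanar graphs, block graphs and interval graphs. They also exist in all regular graphs of positive degree, which can be partitioned into edges and cycles. In particular the game is trivial on cubic graphs. This led these authors to ask whether bounding the maximum degree makes the game tractable, and to single out subcubic graphs as the first case to examine. Oijid~\cite{OijidDegree} then proved that the game remains $\PS$-complete for some constant bound on the degree. His result is derived from hypergraphs with edges of size up to $12$, and it does not reach the subcubic case. We settle this case.

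\begin{theorem}\label{thm:main}
Deciding whether $o(G)=\D$ is $\PS$-complete, even for connected bipartite graphs $G$ in which every vertex has degree $2$ or $3$.
\end{theorem}

Neither of the two degrees can be removed from the statement, since Dominator always wins on regular graphs. Moreover, graphs of maximum degree $2$ are unions of paths and cycles, and these are solved in~\cite{DGPR}.

The domination game is a special case of the Maker-Breaker game on a hypergraph, where one player tries to claim all the vertices of an edge and the other tries to prevent it (see~\cite{HKSS}). The complexity of this game has mostly been studied in terms of the rank, that is, the largest size of an edge. It was shown to be $\PS$-complete for rank $11$ by Schaefer~\cite{Schaefer}, for rank $6$ by Rahman and Watson~\cite{RW}, for rank $5$ by Koepke~\cite{Koepke} and for rank $4$ by Galliot~\cite{Galliot}, whose instances are uniform and have bounded degree. Rank $3$ is polynomial. This is due to Kutz~\cite{Kutz} for linear hypergraphs and to Galliot, Gravier and Sivignon~\cite{GGS} in general. Regarding the degree, Oijid~\cite{OijidDegree} obtained hardness for maximum degree $5$ with rank $12$. We are not aware of any earlier hardness result for maximum degree $3$, or for linear hypergraphs of rank $4$. Our construction gives both at once.

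\begin{theorem}\label{thm:hyper}
Deciding the winner of a Maker-Breaker game is $\PS$-complete, even for linear hypergraphs of rank $4$ and maximum degree $3$.
\end{theorem}

As in the reductions of~\cite{RW,Koepke,Galliot}, there is an intended line of play in which Staller keeps the initiative, and the main task is to punish his deviations. The gadgets of Galliot communicate through pairs of vertices, so that a premature move on one vertex can be answered on the other. Ours communicate through single vertices. Staller tries to move along a path from a source to a sink, and no local answer stops him from starting in the middle. We therefore let Dominator answer at a distance. Each choice of Staller is made in a gadget that feeds the path at two places, and as long as this gadget is unused, one move of Dominator blocks the path at both. The resulting position splits into small pieces on which she wins separately. Partition strategies in the spirit of~\cite{BDGLP} are thus the main tool of the hardness proof.

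Section~\ref{sec:prelim} collects the definitions and the elementary strategies that we need. The gadgets are described in Section~\ref{sec:gadgets}. In Section~\ref{sec:reduction} they are assembled into a hypergraph that simulates a formula game. Section~\ref{sec:applications} deduces the two theorems above and treats the total domination game.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and hypergraphs}

Graphs are finite and simple. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of a vertex $v$. The \emph{degree} of a vertex in a hypergraph is the number of edges containing it. A hypergraph is \emph{linear} if any two edges share at most one vertex. To \emph{restrict} a hypergraph to a set $W$ of vertices is to replace each edge $e$ by $e\cap W$.

\subsection{Maker-Breaker games}

We keep the names of the two players for the game on any hypergraph $H$. Staller wins if he claims all the vertices of an edge, and Dominator wins otherwise. Thus Staller is Maker, and the domination game on $G$ is the game on the hypergraph of closed neighborhoods of $G$. Deciding the winner is in $\PS$~\cite{Schaefer}.

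A position is again a hypergraph on the unclaimed vertices: we delete the edges that contain a vertex of Dominator, and we remove the vertices of Staller from the other edges. A hypergraph or position is \emph{safe} if Dominator wins when Staller moves first. We use the following standard facts freely~\cite{HKSS}. An extra move never harms a player. A disjoint union of safe hypergraphs is safe. If every edge of $H$ contains an edge of a safe hypergraph on a subset of $V(H)$, then $H$ is safe. In particular $H$ is safe if it has a \emph{pairing}, that is, a family of disjoint pairs of vertices such that every edge contains one of them. We write $xy$ for the pair $\{x,y\}$.

A move of Staller \emph{forces} $y$ if it leaves an edge equal to $\{y\}$. Dominator must then claim $y$ or lose at once. A move that forces two different vertices wins.

The next lemma is a special case of the Super Lemma of Oijid~\cite{OijidThesis}.

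\begin{lemma}\label{lem:twins}
Suppose that exchanging two vertices $x$ and $y$ is an automorphism of $H$. Then $H$ is safe if and only if the position where Staller has $x$ and Dominator has $y$ is safe.
\end{lemma}

\begin{proof}
The winner of the second game follows a winning strategy outside $\{x,y\}$ and answers a move on one of $x,y$ with the other. If only $x$ and $y$ are left, the player to move takes either. In the end each player has one of them, and by symmetry it does not matter which.
\end{proof}

The \emph{chain} $(c_1,p_1,c_2,\dots,p_{k-1},c_k)$ is the hypergraph on these distinct vertices with edges $\{c_i,p_i,c_{i+1}\}$ for $1\le i<k$. For $k\geq3$, the \emph{ring} $\langle c_1,p_1,c_2,\dots,p_{k-1},c_k\rangle$ is this chain with the additional edge $\{c_1,c_k\}$.

\begin{lemma}\label{lem:ring}
A chain has a pairing that avoids any prescribed vertex. A ring is safe.
\end{lemma}

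\begin{proof}
Let the prescribed vertex be in the $j$th edge. Pair the two other vertices of this edge, and take $c_ip_i$ for $i<j$ and $p_ic_{i+1}$ for $i>j$. In a ring, we may assume by symmetry that the first move of Staller is not $c_1$. Dominator claims $c_1$, and what remains is a chain with at most one vertex removed.
\end{proof}

\subsection{Gadgets and partitions}

A \emph{gadget} is a hypergraph with some distinguished vertices, called \emph{terminals}. Its other vertices are \emph{inner}. Gadgets are assembled by identifying terminals of different gadgets in pairs, and the identified vertices are called \emph{links}.

\begin{definition}
Fix a position, a gadget and a set $O$ of its terminals. The gadget is \emph{safe with $O$} if its surviving edges, restricted to the unclaimed vertices that are inner or in $O$, form a safe hypergraph. It is \emph{robust with $O$} if it is safe with $O$ and remains so when Staller is given any one more vertex.
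\end{definition}

The following form of the partition principle of~\cite{DGPR,BDGLP} is immediate from the facts above.

\begin{lemma}\label{lem:partition}
Suppose that each link is allotted to at most one of its two gadgets, and that every gadget is safe with the links allotted to it. Then the position is safe.
\end{lemma}

\subsection{Paired SAT}

An instance of \textsc{Paired SAT} is a $3$-CNF formula $\varphi$ whose variables are grouped into pairs $(x_1,y_1),\dots,(x_n,y_n)$. In each round, Satisfier chooses an index $i$ that has not been played and gives a value to $x_i$, after which Falsifier gives a value to $y_i$. Satisfier wins if $\varphi$ is true after the $n$ rounds.

\begin{theorem}[Gledel, Oijid, Tavenas and Thomass\'e~\cite{GOTT}]\label{thm:paired}
Deciding the winner of \textsc{Paired SAT} is $\PS$-complete.
\end{theorem}

Truth values are written $0$ and $1$. By repeating literals, we may assume that each clause has exactly three occurrences of literals.

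\section{The gadgets}\label{sec:gadgets}

Most edges below are declared \emph{plain} or \emph{centered}. A centered edge has a special vertex, its \emph{center}, which we underline. This distinction has no effect on the game. It tells how the edge will be turned into a closed neighborhood in Section~\ref{sec:applications}.

\subsection{Basic gadgets}

We use five basic gadgets.
\begin{itemize}
\item An \emph{end} is a plain edge $\{t,q\}$, with terminal $t$.
\item A \emph{wire} is a plain edge $\{t,t',q\}$ or a centered edge $\{t,t',\ctr q\}$, with terminals $t,t'$.
\item A \emph{gate} is a centered edge $\{t,t',s,\ctr q\}$, with terminals $t,t',s$. We say that $s$ \emph{controls} the gate.
\item A \emph{switch} has terminals $a,b,o$ and edges
\[\{\alpha,\beta\},\qquad \{\alpha',\beta',o\},\qquad \{\alpha,\alpha',a,\ctr p\},\qquad \{\beta,\beta',b,\ctr q\}.\]
The vertices $\alpha$ and $\beta$ are its \emph{hinges}.
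\item A \emph{coin} has terminals $g,y^0,y^1$ and edges
\[\{\alpha,\beta,y^0\},\qquad \{\alpha',\beta',y^1\},\qquad \{\alpha,\alpha',g,\ctr p\},\qquad \{\beta,\beta',\ctr q\}.\]
\end{itemize}
In the last two gadgets, the first two edges are plain. A gadget is \emph{fresh} if none of its inner vertices is claimed, except that the two hinges of a switch may have been claimed, one by each player.

\begin{lemma}\label{lem:basic}
The following hold for fresh gadgets, provided that the terminals named are unclaimed.
\begin{enumerate}
\item An end, a wire or a gate is safe with any one terminal. A wire or a gate is robust with any two terminals.
\item A switch is safe with $\{o\}$ and with $\{a,b\}$. With $\{a,b,o\}$, it remains safe when Staller is given any one vertex other than a hinge.
\item A coin is safe with $\{y^0\}$ and with $\{y^1\}$, and it is robust with $\{g,y^0,y^1\}$.
\end{enumerate}
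\end{lemma}

\begin{proof}
The first item is clear.

An unplayed switch is safe with $\{o\}$ because of the ring $\langle\alpha,p,\alpha',o,\beta',q,\beta\rangle$. Each hinge forces the other, so this is still true after they have been claimed. For the other two statements, pair the hinges if they are unclaimed. The three other edges contain the edges of the chain $(a,p,\alpha',o,\beta',q,b)$, which has a pairing avoiding $o$ or any other given vertex.

The same ring, with $y^1$ in place of $o$, shows that a coin is safe with $\{y^1\}$, and the case of $y^0$ is symmetric. Three edges of the coin form the chain $(\alpha,y^0,\beta,q,\beta',y^1,\alpha')$. If Staller is given a vertex of this chain, avoid it and add the pair $gp$. If he is given $g$ or $p$, pair the other with $\alpha$ and avoid $\alpha$ in the chain.
\end{proof}

The next lemma describes how Staller crosses these gadgets. He chooses his direction in a switch, whereas Dominator chooses it in a coin.

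\begin{lemma}\label{lem:cross}
Let Staller be to move, and consider a gadget in which the only claimed vertices are terminals of Staller.
\begin{enumerate}
\item By moves that force inner vertices, he can obtain: the terminal of an end; the last terminal of a wire or a gate if he has the others; the terminal $o$ of a switch if he has $a$ or $b$; and whichever of $a,b$ he wishes if he has $o$.
\item If the only claimed vertex of a coin is $g$, then he can either win, or obtain one of $y^0,y^1$ and be again to move, with all the answers of Dominator lying in the coin.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first item only the switch needs an argument. From $a$, Staller plays $\alpha,\alpha',o$, forcing $\beta,p,\beta'$. From $o$, he plays $\alpha',\alpha,a$, forcing $\beta',\beta,p$. The terminal $b$ is symmetric.

In the coin he plays $\alpha$. If Dominator answers outside the coin, he plays $\alpha'$ forcing $p$, then $\beta'$ forcing $y^1$, and then wins with $\beta$, which forces both $q$ and $y^0$. If she answers in $\{\beta,y^0,q\}$, he plays $\alpha'$ and $y^1$, forcing $p$ and $\beta'$. If she answers in $\{\alpha',\beta',y^1,p\}$, he plays $y^0$, forcing $\beta$.
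\end{proof}

\subsection{Selectors}

The next gadget is the only one in which Staller obtains two terminals at once. Let $L$ be the bipartite graph of Figure~\ref{fig:branch}. A \emph{branch} has six centered edges and four \emph{extra} edges, which are the following closed neighborhoods in $L$:
\[
\begin{array}{lll}
N[v_1]=\{\ctr{v_1},u_0,u_1\},& N[v_2]=\{\ctr{v_2},u_1,u_2\},& N[v_3]=\{\ctr{v_3},u_1,u_2,u_3\},\\[2pt]
N[v_4]=\{\ctr{v_4},u_2,u_4\},& N[v_5]=\{\ctr{v_5},u_3,u_4,u_5\},& N[v_6]=\{\ctr{v_6},u_3,u_4,u_6\},\\[6pt]
N[u_1]=\{u_1,v_1,v_2,v_3\},& N[u_2]=\{u_2,v_2,v_3,v_4\},&\\[2pt]
N[u_3]=\{u_3,v_3,v_5,v_6\},& N[u_4]=\{u_4,v_4,v_5,v_6\}.&
\end{array}
\]
It also has the two plain edges $\{u_5,r,q_5\}$ and $\{u_6,c,q_6\}$. The vertex $u_0$ is the \emph{entry} of the branch.

A \emph{selector} consists of two disjoint branches, numbered $0$ and $1$, and a plain edge formed by their two entries. Its terminals are the vertices $r$ and $c$ of the two branches, written $r^0,c^0,r^1,c^1$. We call $r^0$ and $r^1$ its \emph{records}.

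\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.25,yscale=1.2]
\node[vx,label=above:$u_0$] (u0) at (0,1){};
\node[cx,label=above:$v_1$] (v1) at (1,1){};
\node[vx,label=above:$u_1$] (u1) at (2,1){};
\node[cx,label=below:$v_2$] (v2) at (2,0){};
\node[vx,label=below:$u_2$] (u2) at (3,0){};
\node[cx,label=above:$v_3$] (v3) at (3,1){};
\node[cx,label=below:$v_4$] (v4) at (4,0){};
\node[vx,label=above:$u_3$] (u3) at (5,1){};
\node[vx,label=below:$u_4$] (u4) at (5,0){};
\node[cx,label=above:$v_5$] (v5) at (6,1){};
\node[cx,label=below:$v_6$] (v6) at (6,0){};
\node[vx,label=above:$u_5$] (u5) at (7,1){};
\node[vx,label=below:$u_6$] (u6) at (7,0){};
\draw (u0)--(v1)--(u1)--(v3)--(u3)--(v5)--(u5);
\draw (u1)--(v2)--(u2)--(v4)--(u4)--(v6)--(u6);
\draw (u2)--(v3) (u3)--(v6) (u4)--(v5);
\end{tikzpicture}
\caption{The graph $L$. The black vertices are the centers.}
\label{fig:branch}
\end{figure}

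We first study two parts of a branch. Its \emph{core} consists of the nine edges $N[v_2],\dots,N[v_6]$, $N[u_1],\dots,N[u_4]$, restricted to $\{u_1,\dots,u_4,v_2,\dots,v_6\}$. Its \emph{tail} consists of the edges $N[u_3]$, $N[u_4]$, $N[v_5]$, $N[v_6]$ with $u_5$ removed, that is,
\[\{u_3,v_3,v_5,v_6\},\qquad\{u_4,v_4,v_5,v_6\},\qquad\{u_3,u_4,v_5\},\qquad\{u_3,u_4,u_6,v_6\}.\]

\begin{lemma}\label{lem:core}
The core is safe. The tail is safe, and remains so when Staller is given any one vertex.
\end{lemma}

\begin{proof}
The table gives an answer to each first move of Staller in the core. Every edge that survives the answer contains one of the listed pairs or an edge of the listed ring.
\[
\begin{array}{l|c|l}
\text{Staller}&\text{Dominator}&\text{pairs and ring}\\\hline
u_1,v_2,v_3\text{ or }v_4&u_2&u_3v_5,\ u_4v_6,\ \text{two unclaimed vertices of }\{u_1,v_2,v_3\}\\
u_3,v_5\text{ or }v_6&u_4&u_1v_2,\ u_2v_3,\ \text{the two unclaimed vertices of }\{u_3,v_5,v_6\}\\
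u_4&u_3&u_1v_2,\ u_2v_4,\ v_5v_6\\
u_2&u_4&v_5v_6,\ \langle u_1,u_3,v_3,v_4,v_2\rangle
\end{array}
\]
The tail has the pairing $u_3v_5,u_4v_6$, which avoids $v_3$, $v_4$ and $u_6$. If Staller is given $v_5$, $v_6$, $u_3$ or $u_4$, we use respectively the rings
\[\langle u_3,v_3,v_6,v_4,u_4\rangle,\quad\langle u_3,v_3,v_5,v_4,u_4\rangle,\quad\langle v_5,v_3,v_6,u_6,u_4\rangle,\quad\langle v_5,v_4,v_6,u_6,u_3\rangle.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:selector}
A selector with no claimed vertex has the following properties.
\begin{itemize}
\item[(S1)] For each $a\in\{0,1\}$, Staller can obtain $r^a$ and $c^a$ by moves that force inner vertices.
\item[(S2)] It is safe with its four terminals.
\item[(S3)] Dominator can claim an inner vertex so that it becomes safe with no terminal.
\item[(S4)] If Staller claims any of its vertices, Dominator can answer on an inner vertex so that, for some $a$, the record $r^a$ is unclaimed and the selector is safe with the three other terminals.
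\end{itemize}
\end{lemma}

\begin{proof}
For (S1), Staller plays $u_0,u_1,\dots,u_6,r,c$ in branch $a$. These moves force the other entry and then $v_1,\dots,v_6,q_5,q_6$.

Dominator has two ways of defending a branch. The \emph{forward defense} is the pairing $u_1v_1,\dots,u_6v_6,rq_5,cq_6$. It does not use the entry. The \emph{backward defense} consists of the core and the pairs $u_0v_1,u_5q_5,u_6q_6$. It uses no terminal, and the pair $u_0v_1$ is not needed if she has $u_0$. For (S2), she pairs the entries and defends both branches forward. For (S3), she claims an entry and defends both branches backward.

For (S4), assume by symmetry that Staller claims a vertex $z$ of branch $0$. Names of vertices refer to this branch. In the first three cases, Dominator claims an entry and defends branch~$1$ backward, so that $r^1$ is not needed.

\emph{Case 1: $z=u_0$.} She claims the other entry and defends branch $0$ forward.

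\emph{Case 2: $z\in\{v_1,u_5,q_5,r,u_6,q_6,c\}$.} She claims $u_0$. The core is intact, and each of the two plain edges of the branch still contains two unclaimed vertices.

\emph{Case 3: $z=u_1$.} She claims $u_0$ and pairs $rq_5$ and $cq_6$. Let $z'$ be the next move of Staller in $L$. If $z'=u_2$, she answers $v_2$ and uses the pairs $u_jv_j$ for $3\leq j\leq 6$. Otherwise she answers $u_2$. The surviving edges are then $N[u_1]$ and the four edges that define the tail. If $z'\in\{v_1,v_2\}$, she pairs the other of these two vertices with $v_3$, and the tail is safe without $v_3$. If not, she pairs $v_1v_2$, and the tail is safe without $z'$.

In the last two cases, she pairs the entries, defends branch $1$ forward, and uses the pairs $u_5q_5$ and $cq_6$ in branch $0$. Thus $r^0$ is not needed.

\emph{Case 4: $z=u_2$.} She claims $u_1$ and adds the pairs $v_2v_3,u_4v_4,u_3v_5,u_6v_6$.

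\emph{Case 5: $z\in\{u_3,u_4,v_2,\dots,v_6\}$.} She claims $u_2$. The pair $u_1v_1$ lies in $N[v_1]$ and in $N[u_1]$, and the tail is safe without $z$.
\end{proof}

\subsection{Pair units}

A \emph{pair unit} will simulate one round of \textsc{Paired SAT}. It is made of a selector, a switch and a coin. The terminals $c^0,c^1$ of the selector are identified with $a,b$ in the switch, and $o$ is identified with $g$ in the coin. We regard the result as one gadget with terminals $r^0,r^1,y^0,y^1$.

By (S1) and Lemma~\ref{lem:cross}, Staller can choose $a$ and obtain $r^a$ together with one of $y^0,y^1$, without losing the initiative. The next lemma gives the defense of Dominator.

\begin{lemma}\label{lem:unit}
A fresh pair unit with unclaimed terminals has the following properties.
\begin{itemize}
\item[(U1)] For each $b\in\{0,1\}$, it is safe with $\{r^0,r^1,y^b\}$.
\item[(U2)] If Staller claims a vertex of its selector, Dominator can answer on an inner vertex so that, for some $a$, the record $r^a$ is unclaimed and the unit is safe with $\{r^{1-a},y^b\}$ for each $b$.
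\item[(U3)] If Staller claims any other vertex, except a hinge of the switch, Dominator can answer on an inner vertex so that the unit is safe with $\{y^0,y^1\}$.
\end{itemize}
\end{lemma}

\begin{proof}
For (U1) and (U2), allot $c^0,c^1$ to the selector and $o$ to the switch, and apply (S2) or (S4) together with Lemma~\ref{lem:basic}. For (U3), Dominator plays the move of (S3), and $c^0,c^1$ are allotted to the switch. The link $o=g$ is allotted to the switch if Staller has claimed an inner vertex of the switch, and to the coin otherwise. In both cases the switch and the coin are safe by Lemma~\ref{lem:basic}.
\end{proof}

\section{Simulation of Paired SAT}\label{sec:reduction}

In this section we build, in polynomial time, a hypergraph $H_\varphi$ with the following property.

\begin{theorem}\label{thm:simulation}
The hypergraph $H_\varphi$ is safe if and only if Falsifier wins \textsc{Paired SAT} on $\varphi$.
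\end{theorem}

\subsection{Construction}

The \emph{network} is an acyclic digraph whose nodes are gadgets and whose arcs are links. Its source and its sink are ends. Wires and gates have input $t$ and output $t'$. A \emph{fork} is a switch with input $o$ and outputs $a,b$, and a \emph{join} is a switch with inputs $a,b$ and output $o$.

A \emph{block} consists of a fork and a join connected by two internally disjoint directed paths, called \emph{routes}. A \emph{clause block} is a block with a second block inserted in one of its routes, so that it offers three routes. The network is the following series composition (Figure~\ref{fig:network}).
\begin{itemize}
\item The \emph{main part} starts with the source. Next comes one block for each of $x_1,y_1,\dots,x_n,y_n$, in this order, with routes labeled $0$ and $1$. Then comes one clause block for each clause, with routes labeled by its three occurrences of literals.
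\item The \emph{final part} is a series of blocks, described below, followed by the sink.
\end{itemize}
We now place gates on the routes. They are controlled by gadgets lying outside the network. Gates on the same route may come in any order, except as required in item~2.
\begin{enumerate}
\item For each $i$ there is a pair unit $U_i$. Its terminal $r^a$ controls a gate on route $a$ of the block of $x_i$, and its terminal $y^b$ controls a gate on route $b$ of the block of $y_i$.
\item Each fork of the main part has its own selector. Each of the two outputs of the fork leads first to a gate, and these two gates are controlled by the two records. The fork is the \emph{post} of this selector.
\item Each occurrence $\omega$ of a literal has its own selector. The record $r^0$ controls a gate in the block of the variable of $\omega$, on the route that makes $\omega$ false. This gate is the \emph{post} of the selector. The record $r^1$ controls a gate placed on the route of $\omega$ in its clause block, and on no other route.
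\end{enumerate}
The selectors of items 2 and 3 are the \emph{guards}. Number them $f_1,\dots,f_m$ following a topological order of their posts. The final part has one block for each guard, in the \emph{reverse} order $f_m,\dots,f_1$. Each of the two routes in the block of $f_j$ has one gate. These are the \emph{exit gates} of $f_j$, and they are controlled by its terminals $c^0$ and $c^1$.

Finally, if an arc of the network joins two plain edges, we subdivide it with a centered wire, and if it joins two centered edges, we subdivide it with a plain wire. Every link now lies in one plain edge and one centered edge. This completes the description of $H_\varphi$. Encoding a formula by paths that avoid forbidden pairs of gates, as in item~3, goes back to Gabow, Maheshwari and Osterweil~\cite{GMO}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.88]
\draw (0,0)--(0.6,0) (2.6,0)--(3.1,0) (13.9,0)--(14.5,0);
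\draw[dotted,thick] (5.1,0)--(6,0) (9.6,0)--(10.5,0) (11.8,0)--(12.6,0);
\foreach \x in {0.6,3.1}{
  \foreach \s in {-1,1}{
    \draw (\x,0)--(\x+0.5,0.5*\s)--(\x+1.5,0.5*\s)--(\x+2,0);
    \foreach \d in {0.5,1,1.5}{\node[gt] at (\x+\d,0.5*\s){};}}
  \node[vx] at (\x,0){}; \node[vx] at (\x+2,0){};}
\draw (6,0)--(6.5,0.6)--(9.1,0.6)--(9.6,0);
\draw (6,0)--(6.5,-0.45)--(7.1,-0.45)--(7.6,-0.05)--(8.4,-0.05)--(8.9,-0.45)--(9.6,0);
\draw (7.1,-0.45)--(7.6,-0.85)--(8.4,-0.85)--(8.9,-0.45);
\foreach \x/\y in {6.5/0.6,8.4/0.6,6.5/-0.45,7.6/-0.05,8.4/-0.05,7.6/-0.85,8.4/-0.85}
  {\node[gt] at (\x,\y){};}
\foreach \x/\y in {6/0,9.6/0,7.1/-0.45,8.9/-0.45}{\node[vx] at (\x,\y){};}
\foreach \x in {10.5,12.6}{
  \foreach \s in {-1,1}{
    \draw (\x,0)--(\x+0.65,0.5*\s)--(\x+1.3,0);
    \node[gt] at (\x+0.65,0.5*\s){};}
  \node[vx] at (\x,0){}; \node[vx] at (\x+1.3,0){};}
\node[cx] at (0,0){}; \node[cx] at (14.5,0){};
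\node at (1.6,1.1){$x_1$}; \node at (4.1,1.1){$y_1$};
\node at (7.8,1.1){a clause};
\node at (11.15,1.1){$f_m$}; \node at (13.25,1.1){$f_1$};
\end{tikzpicture}
\caption{The network, directed from left to right. Squares are gates, white circles are forks and joins, and black circles are the source and the sink. Wires are omitted.}
\label{fig:network}
\end{figure}

\subsection{A strategy for Staller}

\begin{proposition}\label{prop:staller}
If Satisfier wins on $\varphi$, then $H_\varphi$ is not safe.
\end{proposition}

\begin{proof}
Staller follows a winning strategy of Satisfier. When it sets $x_i=a$, he plays in $U_i$ and obtains $r^a$ and some $y^b$, and he treats $y_i=b$ as the answer of Falsifier. All the moves of Dominator during this sequence are in $U_i$, or else she loses. After $n$ rounds, the assignment satisfies $\varphi$.

Consider a path through the main part that follows this assignment in the blocks of the variables and follows a true literal in each clause block. For each guard, it contains at most one of the two gates controlled by the records. Using (S1), Staller obtains from each guard a pair $r^a,c^a$, where $r^a$ controls that gate if there is one. He extends the path to the sink through the exit gates whose controls he has.

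Staller now has the control of every gate on the path, and no other vertex of its nodes is claimed. By Lemma~\ref{lem:cross}, he obtains the arcs of the path one after another by forcing moves. When he claims the last arc, he also forces the inner vertex of the sink, and he wins.
\end{proof}

\subsection{A strategy for Dominator}

From now on we fix a winning strategy of Falsifier. The guards and the pair units are called \emph{devices}, and their terminals are called \emph{signals}. We write $\sig(f)$ for the set of signals of a device $f$. Each gate is controlled by exactly one signal.

\paragraph{Bookkeeping.}
Dominator regards each device as \emph{open} or \emph{closed}, and she maintains a set $D$ of \emph{dead} signals of closed devices. At the start every device is open and $D=\emptyset$. A closed device is never reopened, and $D$ only grows. A gate is \emph{open} if its device is open, and \emph{dead} if its control is dead. A \emph{live path} is a directed path from the source that contains no dead gate. A device is closed in one of three ways.
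\begin{itemize}
\item[(C0)] When Staller plays in an open guard, or in the selector of an open unit, Dominator answers as in (S4) or (U2). She declares dead the record $r^a$ given there, and closes the device.
\item[(C1)] If $U_i$ is open and a route in the block of $x_i$ contains a dead gate, she closes $U_i$.
\item[(C2)] If the post of an open guard lies on no live path, she closes this guard without declaring any signal dead.
\end{itemize}
At the moment when $U_i$ is closed, some route $a$ in the block of $x_i$ contains a dead gate. Dominator then imagines that Satisfier sets $x_i=1-a$. She reads the answer $y_i=b$ from the strategy of Falsifier, and declares dead the signal $y^{1-b}$ of $U_i$. After each use of (C0), she applies (C1) and (C2) for as long as possible. Neither of these two rules involves a move on the board.

The \emph{front} is the set of nodes that can be reached from the source by a directed path with no open or dead gate. It can only grow. The \emph{rear} of a guard is the set of nodes that come strictly after its exit gates. The rear of $f_j$ grows with $j$.

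\begin{definition}
Let $X$ be a set of nodes that contains the source but not the sink, and let $B$ be a set of signals. The pair $(X,B)$ is a \emph{cut} if every arc that leaves $X$ enters a gate whose control is in $B$.
\end{definition}

A cut allots all the links. An arc goes to the node it leaves if that node is in $X$, and to the node it enters otherwise. A signal goes to its gate if it is in $B$, and to its device otherwise. Consequently, a node of $X$ receives all its outputs. A node outside $X$ receives all its inputs, or else it is a gate and receives its control.

\begin{lemma}\label{lem:front}
Suppose that neither (C1) nor (C2) applies, and let $F$ be the front. Then $F$ lies in the main part and does not contain its last node. Moreover, either $(F,D)$ is a cut, or some guard is open and $(F,D\cup\sig(f))$ is a cut, where $f$ is the open guard of smallest index.
\end{lemma}

\begin{proof}
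A closed guard whose post lies on a live path was not closed by (C2), since $D$ only grows. Hence exactly one of its records is dead.

Build a path $P$ from the source as follows. At a fork whose guard is closed, take the output that leads to the gate of the record that is not dead. Stop on reaching a fork whose guard is open, an open or dead gate, or the last node of the main part. If $P$ goes beyond the fork of the block of $x_i$, then this block contains a dead gate, so $U_i$ is closed by (C1).

Suppose that $P$ reaches the last node of the main part. Then all the units are closed. The imagined game is complete, and so some clause is false. In the block of each variable, the route opposite to its value contains a dead gate, so $P$ follows the assignment. In the block of the false clause, $P$ follows the route of some false occurrence $\omega$. Hence $P$ contains the gates of both records of the guard of $\omega$. This guard is closed and its post lies on the live path $P$, so one of these gates is dead. This is a contradiction.

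So $P$ stops earlier, at a node $w$. The front consists of the nodes of $P$, except $w$ if it is a gate, and of the wires that follow the forks of $P$. This proves the first statement. If $w$ is a dead gate, then $(F,D)$ is a cut.

Otherwise let $f$ be the open device that controls $w$, or the guard of $w$ if $w$ is a fork. Then $(F,D\cup\sig(f))$ is a cut. The gates of $U_i$ come after the fork of $x_i$, so $f$ is not a unit. By (C2), the post of every open guard lies on a live path. A path that leaves $P$ before $w$ meets a dead gate after one wire, and no node of $P$ before $w$ is the post of an open guard. Hence the post of every open guard is $w$ or comes after $w$. No gate controlled by $f$ comes before the post of $f$. Therefore $w$ is the post of $f$, and $f$ is the open guard of smallest index.
\end{proof}

\paragraph{The invariant.}
Let $F$ be a set of nodes as in the first statement of Lemma~\ref{lem:front}, and let $R$ be the rear of a guard. The nodes outside $F\cup R$ are the \emph{middle} nodes. Consider the following conditions.
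\begin{itemize}
\item[(G1)] Open devices are fresh. Their signals are unclaimed, and so are the dead signals. Each closed device is safe with its signals outside $D$.
\item[(G2)] Each node of $F$ is safe with its outputs, and each node of $R$ is safe with its inputs.
\item[(G3)] Middle nodes are fresh. Every arc that is neither an output of a node of $F$ nor an input of a node of $R$ is unclaimed.
\end{itemize}

\begin{lemma}\label{lem:cut}
Assume (G1)--(G3). Let $(X,B)$ be a cut with $F\subseteq X$ and $X\cap R=\emptyset$, where $B$ consists of $D$ and of some signals of open devices. Then every node, and every device with no signal in $B\setminus D$, is safe with the links allotted to it.
\end{lemma}

\begin{proof}
The two arcs that enter $R$ from outside enter wires, so no arc goes from $X$ to $R$. Hence the nodes of $F$ receive their outputs and the nodes of $R$ receive their inputs, and (G2) applies. A middle node is fresh. It receives all its outputs, all its inputs or its control, and these links are unclaimed. So it is safe by Lemma~\ref{lem:basic}. Closed devices are safe by (G1), and open devices by (S2) and (U1).
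\end{proof}

A position with Staller to move is \emph{good} if the following all hold: neither (C1) nor (C2) applies; some guard is open; and, when $f$ is the open guard of smallest index, $F$ is the front and $R$ is the rear of $f$, conditions (G1)--(G3) hold and $(F,D\cup\sig(f))$ is a cut. The initial position is good. In a good position Staller has not filled an edge, since $f$ is untouched and Lemma~\ref{lem:cut} applies to all the other gadgets.

\begin{lemma}\label{lem:step}
After any move of Staller in a good position, Dominator has an answer that leads to a safe position or to a good position.
\end{lemma}

\begin{proof}
Let $z$ be the move of Staller, and let $f$, $F$ and $R$ be as above.

\emph{Case 1: $z$ is in an open guard or in the selector of an open unit.} Dominator applies (C0), and then (C1) and (C2). Condition (G1) is preserved, by (S4), (U2), (S2) and (U1). Conditions (G2) and (G3) still hold for the old sets $F$ and $R$. Let $F'\supseteq F$ be the new front. If $(F',D)$ is a cut, then the position is safe by Lemmas~\ref{lem:cut} and~\ref{lem:partition}.

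Otherwise, Lemma~\ref{lem:front} gives the required cut for the new open guard of smallest index. Let $R'\supseteq R$ be the rear of this guard. The nodes of $F'\setminus F$ are fresh with unclaimed outputs, and those of $R'\setminus R$ are fresh with unclaimed inputs. By Lemma~\ref{lem:basic}, conditions (G2) and (G3) hold for $F'$ and $R'$, so the position is good.

\emph{Case 2: $z$ is a hinge of a middle switch, or of the switch of an open unit.} Dominator claims the other hinge. The switch stays fresh and the position is good.

\emph{Case 3: $z$ is any other vertex of an open unit $U_i$.} Dominator answers as in (U3). Let $X$ be the set of nodes that come strictly before one of the two gates controlled by the records $r^0,r^1$ of $U_i$. These gates are open, and every path from the source to the sink meets one of them. Hence $F\subseteq X$, and $(X,D\cup\{r^0,r^1\})$ is a cut with $X\cap R=\emptyset$. This cut allots $y^0$ and $y^1$ to $U_i$, which is safe with them. The other gadgets are safe by Lemma~\ref{lem:cut}, because the last two moves do not touch the vertices that they use. So the position is safe.

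\emph{Case 4: $z$ is in one of the safe hypergraphs named in (G1) and (G2).} These hypergraphs are disjoint. Dominator answers in the one containing $z$, following her winning strategy there, and the position is good. If this hypergraph has no unclaimed vertex left, then it has no surviving edge. In that case she plays the move of (S3) in $f$ instead, and the cut $(F,D\cup\sig(f))$ shows that the position is safe.

\emph{Case 5: none of the above.} Then there is a middle node $w$ such that $z$ is an inner vertex of $w$ other than a hinge, an output of $w$ that does not enter $R$, or the dead control of $w$. Here we use that dead gates lie in the main part and outside $F$. Dominator plays the move of (S3) in $f$, which makes $f$ safe with no terminal. Put $B=D\cup\sig(f)$.

If $w$ is an exit gate of $f$, let $X=F$. Then $w$ receives its input and its control from the cut $(X,B)$.

Otherwise, let $X$ be the union of $F$ and of the set of nodes that can be reached from $w$ without entering an exit gate of $f$, including $w$ itself. Then $(X,B)$ is a cut with $X\cap R=\emptyset$, and $w$ receives its outputs. It also receives each of its inputs, unless that input comes from a node of $X$. Since the network is acyclic, such a node is in $F$. In that event $w$ is a gate whose control is in $B$, and it receives this control.

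In all cases, $w$ is a wire or a switch that receives all its terminals, or a gate that receives at least two. These terminals were unclaimed before the move $z$, and $z$ is an inner vertex of $w$ or a link allotted to $w$. By Lemma~\ref{lem:basic}, the node $w$ is still safe. All the gadgets other than $w$ and $f$ are safe by Lemma~\ref{lem:cut}, so the position is safe.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simulation}]
If Satisfier wins, apply Proposition~\ref{prop:staller}. Suppose that Falsifier wins. A good position always has unclaimed vertices. By Lemma~\ref{lem:step} and induction on their number, every good position is safe. In particular $H_\varphi$ is safe.
\end{proof}

\section{Application to graphs and hypergraphs of small degree}\label{sec:applications}

\subsection{Subcubic graphs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We build a graph $G_\varphi$, starting from the vertex set of $H_\varphi$. Join the center of each centered edge to the other vertices of this edge. For each plain edge $e$, add two new vertices $e'$ and $e''$, and join both to all the vertices of $e$.

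The centers and the new vertices have degree $2$ or $3$. The vertices $u_1,\dots,u_4$ of a branch have exactly their three neighbors from $L$. Every other vertex lies in exactly one plain edge and at most one centered edge, so it has degree $2$ or $3$. The graph is connected. It is bipartite, with the centers and the new vertices on one side.

Exchanging $e'$ and $e''$ is an automorphism of $G_\varphi$. By Lemma~\ref{lem:twins}, applied once for each plain edge, we may give every $e'$ to Staller and every $e''$ to Dominator without changing the winner. Then $e''$ and the vertices of $e$ are dominated, and $N[e']$ is reduced to $e$. The remaining closed neighborhoods are those of the centers, which are the centered edges, and those of the vertices $u_1,\dots,u_4$, which are the extra edges. So the position is exactly $H_\varphi$.

Hence $o(G_\varphi)=\D$ if and only if $H_\varphi$ is safe. We conclude with Theorems~\ref{thm:paired} and~\ref{thm:simulation}.
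\end{proof}

The choice of the first player does not matter.

\begin{corollary}
It is $\PS$-hard to distinguish outcome $\D$ from outcome $\St$ among bipartite graphs whose degrees are $2$ and $3$.
\end{corollary}

\begin{proof}
Take two disjoint copies of $G_\varphi$. If $o(G_\varphi)=\D$, then their union has outcome $\D$. Otherwise Staller wins even as second player, by starting in a copy where Dominator has not played.
\end{proof}

Theorem~\ref{thm:main} also marks a limit for the approach of~\cite{BDGLP}. For a family $\mathcal F$ of graphs, an \emph{$\mathcal F$-factor} of $G$ is a spanning subgraph whose components belong to $\mathcal F$.

\begin{corollary}
Let $\mathcal F$ be a family of graphs of outcome $\D$ whose membership problem is in $\mathsf{NP}$. Unless $\mathsf{NP}=\PS$, some bipartite subcubic graph has outcome $\D$ and no $\mathcal F$-factor.
\end{corollary}

\begin{proof}
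A graph with an $\mathcal F$-factor has outcome $\D$. If the converse held for bipartite subcubic graphs, the problem of Theorem~\ref{thm:main} would be in $\mathsf{NP}$.
\end{proof}

\subsection{Linear hypergraphs of maximum degree 3}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
The proof of Theorem~\ref{thm:simulation} uses the selectors only through (S1)--(S4). In each branch, delete the extra edges and replace the six centered edges by
\[
\begin{array}{lll}
\{v_1,u_0,u_1\},&\{v_2,u_1,u_2\},&\{v_3,u_1,u_3\},\\[2pt]
\{v_4,u_2,u_4\},&\{v_5,u_2,u_3,u_5\},&\{v_6,u_3,u_4,u_6\}.
\end{array}
\]
The resulting hypergraph $H'_\varphi$ is linear and has rank $4$. The vertices $u_1,u_2,u_3$ of the branches have degree $3$, and all the others have degree at most $2$. It remains to check Lemma~\ref{lem:selector} for the new selector.

The core now consists of the last five edges above, with $u_5$ and $u_6$ removed. Dominator can claim $u_2$ or $u_3$ at her first move. This leaves the chain $(u_1,v_3,u_3,v_6,u_4)$ or the chain $(u_1,v_2,u_2,v_4,u_4)$, with at most one vertex removed. So the core is safe. The forward and backward defenses, properties (S1)--(S3), and Cases 1 and 2 of (S4) are therefore unchanged. The other moves of Staller in branch $0$ are answered as follows.
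\[
\begin{array}{l|c|l}
\text{Staller}&\text{Dominator}&\text{pairs}\\\hline
u_1&u_0&u_jv_j\text{ for }2\le j\le6\\
u_2\text{ or }v_2&u_1&u_3v_5,\ u_4v_4,\ u_6v_6\\
u_3\text{ or }v_3&u_1&u_2v_5,\ u_4v_4,\ u_6v_6\\
u_4,v_4,v_5\text{ or }v_6&u_2&u_1v_1,\ u_3v_3,\ \text{two unclaimed vertices of }\{u_4,u_6,v_6\}
\end{array}
\]
In the first line, Dominator adds the pairs $rq_5,cq_6$ and defends branch $1$ backward, so $r^1$ is not needed. In the other lines, she adds the pairs $u_5q_5,cq_6$, pairs the entries and defends branch $1$ forward, so $r^0$ is not needed.
\end{proof}

\subsection{The total domination game}

In the Maker-Breaker total domination game~\cite{GHIK}, Staller wins by claiming an open neighborhood.

\begin{theorem}
Deciding whether Dominator wins the total domination game as second player is polynomial for graphs of maximum degree at most $3$. It is $\PS$-complete for bipartite graphs of maximum degree $4$.
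\end{theorem}

\begin{proof}
The first statement is a case of the theorem of~\cite{GGS} that the winner of a Maker-Breaker game of rank at most $3$ can be found in polynomial time.

For the second, take the vertex-edge incidence graph of $H'_\varphi$. For each vertex $x$ of degree $d$ in $H'_\varphi$, add $4-d$ copies of $K_{2,3}$, and join $x$ to one vertex of degree $2$ in each copy, called an \emph{anchor} of $x$. The graph is bipartite and has maximum degree $4$. The open neighborhoods of the vertices representing edges form the hypergraph $H'_\varphi$.

The other open neighborhoods have a pairing that avoids $V(H'_\varphi)$. In each copy of $K_{2,3}$, pair the two vertices of the smaller side, and pair the two vertices of the larger side other than the anchor. If $x$ has degree at most $2$ in $H'_\varphi$, pair two of its anchors. Otherwise $x$ is a vertex $u_j$ of a branch, and we pair its anchor with the vertex representing the edge that contains $v_j$. Hence Dominator wins as second player if and only if $H'_\varphi$ is safe.
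\end{proof}

\section{Conclusion and perspectives}

The complexity of the domination game and of the total domination game is now known for every bound on the maximum degree: they become $\PS$-complete at degree $3$ and at degree $4$, respectively. For general Maker-Breaker games, Theorem~\ref{thm:hyper} and the algorithm for rank $3$ leave a single nontrivial value of the degree, which we have not resolved. All our gadgets except the selectors already have maximum degree $2$.

\begin{open}
What is the complexity of Maker-Breaker games on hypergraphs of maximum degree $2$?
\end{open}

Our graphs are not planar, because the links between the devices and the network cross, and because of the way the copies of $K_{2,3}$ are attached. Since the outcome $\D$ can be recognized in polynomial time in outerplanar graphs~\cite{BDGLP}, the following question is natural.

\begin{open}
Is the domination game $\PS$-complete on planar subcubic graphs?
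\end{open}

\end{document}
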